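# Noise thresholds and recovery of focusing dam breaks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Water tank experiments have shown that a broad rectangular wave packet can develop two dispersive dam break flows instead of being destroyed by the Benjamin–Feir instability. We determine how much noise this scenario tolerates within the focusing one-dimensional nonlinear Schrödinger equation (1D-NLSE). We prove that the largest amplification of a perturbation at any point equals, up to algebraic factors, the largest squared soliton eigenfunction there. In the dam break flows its exponent is an explicit elliptic integral, which falls from the Benjamin–Feir value at the front to zero at the edge of the packet. This gives a sharp local noise threshold. We also prove that the instability is transient: an exponentially small perturbation that has changed the wave field at order one becomes exponentially small again at a later stage.

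## I. Introduction

Benjamin and Feir showed in 1967 that a uniform train of deep-water waves is unstable to slow modulations [1]. The envelope of such a train obeys the focusing 1D-NLSE [2], which is integrable by the inverse scattering transform (IST) [3].

The effect of a small perturbation depends on the initial envelope. On an infinite plane wave, noise leads to integrable turbulence [4]. For a broad smooth packet, the semi-classical evolution is very sensitive to rough perturbations [5], and the stability of its breaking curves was raised as an open problem in ref. [6]. For a packet with sharp edges (a "box"), each edge emits a modulated cnoidal wave, called a dispersive dam break flow or focusing dispersive shock wave (DSW) [7–10].

Bonnefoy *et al.* [11] observed the last scenario in a long tank. Three boxes followed the noise-free theory, whereas a longer and steeper one disintegrated. They concluded that dam break flows persist for a range of parameters. They left open the competition between the DSWs and the instability, especially at longer propagation distances.

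In this paper we solve this problem for the 1D-NLSE with exponentially small noise. We find the sharp boundary of the persistence range at each point of the dam break flows. We then show that the total gain of the instability is bounded, and that the perturbed field eventually returns to the noise-free pattern. The perturbation need not be analytic or symmetric, and the equation is not linearized.

Sec. II states the results. Sec. III reduces the problem to the size of the IST eigenfunctions. Sec. IV computes this size in the dam break flows, and Sec. V bounds it at long distances. Sec. VI concludes.

## II. The box problem with noise

### A. Main results

Ref. [11] considers $i\epsilon\psi_\xi+\frac{\epsilon^2}{2}\psi_{\tau\tau}+|\psi|^2\psi=0$ for a box of height $q$ and width $2T$. We measure $\psi$ in units of $q$ and set $x=q\tau/\epsilon$, $t=q^2\xi/\epsilon$, $L=qT/\epsilon$:

$$
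i\psi_t+\tfrac12\psi_{xx}+|\psi|^2\psi=0,\qquad \psi(x,0)=\mathbf 1_{[-L,L]}(x).\tag{1}
$$

In a tank, $t$ is the propagation distance in nonlinear lengths. The semi-classical limit is $L\to\infty$, and the two DSWs collide at $t^*=L/(2\sqrt2)$.

Let $\tilde\psi$ be the solution with initial value $\psi(x,0)+v(x)$, where $v$ is any complex function with finite norm

$$
\|v\|=\|v\|_{L^1}+\|v'\|_{L^1}+\|v'\|_{L^2}.
$$

Throughout, $L\ge1$, $t>0$ and $|x|\le L$. We write $X=L-|x|$ for the distance to the nearest edge, and $\Lambda=2+L+t$. The letters $C,c$ denote positive constants, absolute unless stated otherwise.

Let $\phi_1,\dots,\phi_N$ be the soliton eigenfunctions of the *unperturbed* solution, normalized in Sec. III A. We define the gain

$$
G(x,t)=\max\{1,|\phi_1(x,t)|^2,\dots,|\phi_N(x,t)|^2\}.
$$

***(i) Local threshold.*** At every point $(x,t)$,

$$
|\tilde\psi-\psi|\le\Lambda^CG\,\|v\|\qquad\text{whenever}\quad\Lambda^CG\,\|v\|\le1 .\tag{2}
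$$

Conversely, if $G(x,t)\ge L^C$, there is a perturbation with

$$
\|v\|\le L^C/G\qquad\text{and}\qquad|\tilde\psi-\psi|(x,t)\ge(\ln G)/L .\tag{3}
$$

***(ii) Gain of the dam break flows.*** Let $L\to\infty$ with $x/L$ and $t/L$ fixed and, as in ref. [9], $\cos2L\ne0$. Suppose that the segment joining $(x,t)$ to the nearest edge at the same $t$ lies below the second breaking curve of ref. [9], as it does for $t<t^*$. Then

$$
\ln G=\Gamma(X,t)+o(L).\tag{4}
$$

On the plateau $X\ge2\sqrt2\,t$ we have $\Gamma=t$. In the DSW, $0<X<2\sqrt2\,t$,

$$
\Gamma=4t\int_0^{\eta_*}\frac{\operatorname{Re}\big[(\nu-is)\sqrt{a^2+b^2-s^2-2ias}\,\big]}{\sqrt{1-s^2}}\,ds,\qquad
\eta_*^2=a\nu+\frac{\nu b^2}{a+\nu}.\tag{5}
$$

The square root is the principal one, and $a,b,\nu>0$ are given by the known modulation equations [7,10]

$$
\frac Xt=2(a+\nu),\quad \nu=\frac{1-b^2}{2a},\quad
\frac{a^2+(1-b)^2}{a^2-b^2+1}=\frac{E(m)}{K(m)},\quad m=\frac{4b}{a^2+(1+b)^2},\tag{6}
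$$

where $K$ and $E$ are the complete elliptic integrals. Across the DSW, $\Gamma$ increases strictly with $X$ from $0$ to $t$.

***(iii) Saturation.*** For all $t$,

$$
\ln G\le2X.\tag{7}
$$

The constant is optimal, since $\Gamma/(2X)\to1$ as $X/t\to0$.

***(iv) Recovery.*** For $t\ge2L$, uniformly across the box,

$$
\ln G\le CL\sqrt{\frac{\ln(t/L)}{t/L}}+C\sqrt t .\tag{8}
$$

To interpret these statements, consider all perturbations with $\|v\|\le\delta=e^{-\sigma L}$, for fixed $\sigma>0$ and large $L$.

- The plateau and the DSWs survive every such perturbation where $\Gamma<\ln(1/\delta)$. At any point where $\Gamma>\ln(1/\delta)$, some such perturbation changes them at order one. The critical level for an undisturbed collision is therefore
$$
\delta_c=e^{-t^*+o(L)}=\exp\Big[-\frac{qT+o(1)}{2\sqrt2\,\epsilon}\Big].
$$
- Edge layers $X\le\sigma'L/2$ with $\sigma'<\sigma$ survive over distances exponentially large in $L$. If $\sigma>2$, the whole pattern does.
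- For any $0<\sigma\le2$, the two fields are exponentially close throughout the box when
$$
C\sigma^{-2}\ln(2+1/\sigma)\,L\le t\le c\,\sigma^2L^2 .
$$
This includes perturbations that disrupted the plateau before the collision.

Sec. III D shows that Gaussian noise is amplified with the same exponent as the worst perturbation.

### B. Relation to earlier work

The closest result is due to El, Khamis and Tovbis [10]. They estimated the lifetime of the dam break flow from the linear instability of the plateau. They also argued that the DSW itself is only weakly affected, and tested perturbed boxes numerically. On the plateau, Eqs. (2)–(4) turn a lifetime of order $\ln(1/\delta)$ into a sharp nonlinear statement. The criterion (i), the exponent (5), the saturation and the recovery are, to our knowledge, new.

The rigorous asymptotics of Jenkins and McLaughlin [9] concern the exact box, and we use them only for (ii) and the optimality in (iii). Mullyadzhanov and Gelash [12] computed the first-order effect of noise on the scattering data of a box. Our problem is the transfer of such changes to the evolved field. Randomly perturbed boxes have also been studied by simulation [13].

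## III. Amplification of noise: spectral theory

### A. The spectral framework

Eq. (1) is the compatibility condition of

$$
Y_x=(-i\lambda\sigma_3+Q)Y,\qquad
Y_t=\big[-i\lambda^2\sigma_3+\lambda Q+\tfrac i2\sigma_3(|\psi|^2+Q_x)\big]Y,\tag{9}
$$

where $\sigma_3=\operatorname{diag}(1,-1)$ and $Q=\begin{pmatrix}0&\psi\\-\bar\psi&0\end{pmatrix}$. The Jost solutions are analytic for $\operatorname{Im}\lambda>0$ and are fixed by

$$
\phi_-\sim\binom10e^{-i\lambda(x+L)-i\lambda^2t}\ \ (x\to-\infty),\qquad
\phi_+\sim\binom01e^{i\lambda(x-L)+i\lambda^2t}\ \ (x\to+\infty).
$$

The identity $\partial_x|Y|^2=2\operatorname{Im}\lambda\,(|Y_1|^2-|Y_2|^2)$ gives

$$
|\phi_\mp|\le\exp\big[(L\pm x)\operatorname{Im}\lambda\pm t\operatorname{Im}\lambda^2\big].\tag{10}
$$

Steps that use the second of Eqs. (9) are carried out for smooth approximations of the data and then passed to the limit. This is legitimate for two reasons. First, the solutions converge in $C_tL^2_x\cap L^4_tL^\infty_x$ on bounded intervals [14]. Since the data also converge in $L^1$, Duhamel's formula and the dispersive estimate give uniform convergence in $x$ for $t>0$. Second, for $\operatorname{Im}\lambda>0$ the Volterra series for $\phi_\pm$ depend continuously on an $L^2$ potential.

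Put $\lambda=i\sqrt{1-k^2}$, with the $k$ plane slit along the real half-lines $|k|\ge1$. The conserved Wronskian of the box is [15]

$$
\Delta=\det(\phi_-,\phi_+)=\cos2Lk-\frac{i\lambda}{k}\sin2Lk=\frac{\sin S}{k},\qquad S=2Lk+\arcsin k .
$$

Its zeros in the upper half-plane are the points $\lambda=i\eta_j$ with $S(k_j)=j\pi$, $0<k_j<1$. There are $N\le2L$ of them. Evaluating $\phi_\pm$ at $(x,t)=(L,0)$, and differentiating $\Delta$ in $\lambda$, we find at these points

$$
\phi_-=(-1)^j\phi_+,\qquad|\Delta'(i\eta_j)|=\frac{1+2L\eta_j}{k_j^2}\ge1 .\tag{11}
$$

We define $\phi_j=\phi_+|_{\lambda=i\eta_j}$. Eqs. (10) and (11) give

$$
|\phi_j|\le e^{\eta_jX},\tag{12}
$$

which proves Eq. (7).

We also need a lower bound for $\Delta$. Write $\vartheta=\arcsin k$, so that $\lambda=i\cos\vartheta$. Then $|\lambda-i\cos\operatorname{Re}\vartheta|\le\sinh|\operatorname{Im}\vartheta|$, and $\operatorname{Im}\vartheta$ has the sign of $\operatorname{Im}k$. Therefore

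$$
|\Delta|\ge\frac{\sinh|\operatorname{Im}S|}{|k|}\ge\frac{\operatorname{dist}(\lambda,[-i,i])}{|k|}\,e^{2L|\operatorname{Im}k|}.\tag{13}
$$

### B. Upper bound on the response

Consider, in the upper half-plane,

$$
f_\pm(\lambda)=\frac{\lambda}{\lambda+i}\,\frac{\phi_\pm e^{\mp i\lambda^2t}}{\Delta}.
$$

By Eqs. (10) and (13), $f_\pm$ is bounded at infinity and $|f_\pm|\le1$ on the real axis. By Eq. (11), its residue at $i\eta_j$ has modulus at most $\eta_j\sqrt G$. Subtracting the poles and applying the maximum principle yields

$$
|f_\pm(\lambda)|\le1+\sqrt G\sum_j\big(1+|\lambda-i\eta_j|^{-1}\big).
$$

Let $D$ be the thin rectangle $|\operatorname{Re}\lambda|<d$, $|\operatorname{Im}\lambda|<1+d$, with $d=\Lambda^{-2}$. On the upper half of its boundary, $cd\le|\Delta|\le CL$. Hence the matrix $\Phi=(\phi_-/\Delta,\ \phi_+)$, which has determinant one, satisfies

$$
\|\Phi\|=\|\Phi^{-1}\|\le\Lambda^C\sqrt{G(x,t)}\qquad(\lambda\in\partial D,\ \operatorname{Im}\lambda>0).\tag{14}
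$$

Appendix A compares $\tilde\psi$ with $\psi$ through a Riemann–Hilbert problem whose jump on $\partial D$ differs from the identity by at most $\Lambda^C\|\Phi\|^2\|v\|$. Together with Eq. (14), this proves Eq. (2).

### C. Exact solutions that attain the bound

We use the elementary Darboux transformation [17]. Let $w$ solve Eqs. (9) at $\lambda=i\eta$, and let $P_w=ww^\dagger/|w|^2$. Then $\psi+4\eta(P_w)_{12}$ solves the 1D-NLSE. The matrix $I-2i\eta P_w/(\lambda+i\eta)$ maps solutions of Eqs. (9) to solutions for the new potential.

Choose $j$ with $|\phi_j(x,t)|^2=G$ at the point of interest, and write $\phi=\phi_j$, $\eta=\eta_j$. Set

$$
\phi=|\phi|\binom{e_1}{e_2},\qquad\phi^\perp=|\phi|\binom{-\bar e_2}{\bar e_1},\qquad\omega=\det(\phi_+,\partial_\lambda\phi_+)\big|_{\lambda=i\eta}.
$$

After a first transformation with $w=\phi$, two solutions at $\lambda=i\eta$ are

$$
\frac{\phi^\perp}{|\phi|^2}\qquad\text{and}\qquad\frac{\phi}{2i\eta}+\omega\frac{\phi^\perp}{|\phi|^2}.
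$$

The first is the image of a solution independent of $\phi$. The second is the $\lambda$-derivative of the image of $\phi_+$, an image that vanishes at $i\eta$.

We transform again, with $w=s\phi+(1+2i\eta s\omega)\phi^\perp/|\phi|^2$ and $s\in\mathbb C$. This gives the exact solutions

$$
\psi_s=\psi+4\eta\,\frac{\zeta e_1^2-\bar\zeta\bar e_2^2+2|\zeta|^2e_1\bar e_2}{1+|\zeta|^2},\qquad
\zeta=\frac{s|\phi|^2}{1+2i\eta s\omega}.\tag{15}
$$

Here $\omega_x=2i|\phi|^2e_1e_2$, and the limits $\omega(+\infty)=0$ and $\omega(-\infty)=(-1)^j\Delta'(i\eta)$ do not depend on $t$.

At $t=0$ we have $|\phi|\le CL$ inside the box. Outside it, $e_1e_2=0$ and $|\phi|=e^{-\eta(|x|-L)}$. Thus $|\omega(x,0)|\le CL^3$. For $|s|\le cL^{-3}$ the solution (15) decays at infinity, and its initial perturbation satisfies

$$
|v|+|v'|\le CL^C\eta|s|\,e^{-2\eta\max(|x|-L,0)}.
$$

In particular $\|v\|\le CL^C|s|$.

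At the point of interest, prescribe $\zeta=\pm i\exp[-i(\arg e_1+\arg e_2)]$. The numerator in Eq. (15) then has modulus $\big|\pm i+2|e_1e_2|\big|\ge1$, so $|\psi_s-\psi|\ge2\eta$. The required parameter is

$$
s=\frac{\zeta}{|\phi|^2-2i\eta\omega\zeta},
$$

and one of the two signs gives $|s|\le1/G$. Finally, $2\eta\ge(\ln G)/L$ by Eq. (12). This proves Eq. (3), where, as everywhere below, $L^C$ stands for a bound of the form $CL^C$.

### D. Random noise

Let $v=\delta\,n$, with $\delta=e^{-\sigma L}$ and

$$
n=(1+x^2/L^2)^{-1}(1-\partial_x^2)^{-1}W,
$$

where $W$ is complex Gaussian white noise. Consider a point as in (ii) with $0<\Gamma<\sigma L$. We claim that, with probability $1-O(1/L)$,

$$
|\tilde\psi-\psi|=\delta\,e^{\Gamma+o(L)}.\tag{16}
$$

The mean of $\|n\|$ is $O(L)$, so $\|n\|\le L^2$ with this probability. The upper bound then follows from Eq. (2).

For the lower bound we use the linear response $\mathcal L$ of Eq. (A3). Differentiating Eq. (15) at $s=0$, with the phase chosen as above, gives a perturbation $v_*$ with $|\mathcal Lv_*|=4\eta G$. Its derivative is continuous because $e_1e_2=0$ at $x=\pm L$, and $\eta$ is bounded away from zero. Its Cameron–Martin norm $\|(1-\partial_x^2)[(1+x^2/L^2)v_*]\|_{L^2}$ is therefore at most $L^C$.

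It follows that one real component of $\mathcal Ln$ is Gaussian with standard deviation at least $G/L^C$. Its modulus exceeds $G/L^{C+1}$ with probability $1-O(1/L)$. The remainder in Eq. (A3) is exponentially smaller, which proves Eq. (16).

## IV. Gain of the dam break flows: semi-classical theory

### A. Results used from the semi-classical theory

By symmetry we take $x\ge0$. We use three known facts.

First, Theorem 1 of ref. [9] describes $\psi$ with error $O(L^{-1/2}\ln L)$ on compact subsets of the plateau and of the genus-one region in the $(x/L,t/L)$ plane. On $x$-windows of fixed length, $\psi$ is therefore uniformly $o(1)$-close to one of two profiles. On the plateau, the profile is a constant of modulus one. In the DSW, it is a cnoidal wave, of some position and phase, with branch points $\pm i$ and $a\pm ib$ given by Eq. (6).

Second, for this cnoidal potential the solutions of the $x$-equation at $\lambda=i\eta$, $0\le\eta\le1$, have growth rates $\pm\kappa(\eta)$ [19], where

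$$
\kappa(\eta)=\operatorname{Im}\int_0^{i\eta}p'\,d\lambda,\qquad
p'=\frac{\lambda^2-a\lambda+c_0}{R},\qquad R^2=(\lambda^2+1)\big[(\lambda-a)^2+b^2\big].
$$

Here $R>0$ on the real axis, and the real constant $c_0$ is determined by $\kappa(1)=0$. On the plateau the rate is zero, because $k$ is real.

Third, the last two of Eqs. (6) are equivalent to [8,18]

$$
\operatorname{Im}\int_0^ig'\,d\lambda=0,\qquad g'=2t\,\frac{(\lambda-\nu)\big[(\lambda-a)^2+b^2\big]}{R}.\tag{17}
$$

The first two express that $g'=2t\lambda-X+O(\lambda^{-2})$ at infinity.

### B. Accumulated growth rate

Define $\gamma(\eta;X)=-\operatorname{Im}\int_0^{i\eta}g'\,d\lambda$ in the DSW. The derivative $\partial_Xg'$ is a real quadratic polynomial divided by $R$. It equals $-1+O(\lambda^{-2})$ at infinity, and it inherits the normalization (17). Hence $\partial_Xg'=-p'$.

As $X\to0$ we have $a,\nu\to0$ and $b\to1$, so $g'\to2t\lambda$ and $\gamma\to0$. At the front, $a=\nu=1/\sqrt2$ and $b=0$, and the integral is elementary. Thus

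$$
\gamma(\eta;X)=\int_0^X\kappa\,dX',\qquad\gamma(\eta;2\sqrt2\,t)=t\,\eta\sqrt{1-\eta^2}.\tag{18}
$$

The first formula extends $\gamma$ to the plateau as a constant in $X$.

We next show that $\kappa>0$ for $0<\eta<1$ inside the DSW. Put $A=a^2+b^2$. At a critical point $s\in(0,1)$ of $\kappa$, the number $p'(is)$ is purely imaginary. Then $(c_0-s^2-ias)^2(A-s^2+2ias)$ is real, which means

$$
c_0(c_0-A)+s^2(b^2-c_0)=0 .
$$

This equation is not an identity, since $c_0=b^2$ makes its left side $-a^2b^2$. So $\kappa$ has at most one critical point in $(0,1)$. Since $\kappa(0)=\kappa(1)=0$, Rolle's theorem excludes an interior zero. By continuity $\kappa$ has one sign throughout the DSW, and by Eq. (18) this sign is positive.

Consequently $\gamma$ is positive on $(0,1)$ and vanishes at both ends. At its maximum, $(\nu-is)^2(A-s^2-2ias)$ must be real, that is,

$$
a(\nu^2-s^2)+\nu(A-s^2)=0 .
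$$

The only positive root is $s=\eta_*$. Hence the function $\Gamma$ of Sec. II is

$$
\Gamma=2\max_{0\le\eta\le1}\gamma(\eta;X).\tag{19}
$$

It increases strictly with $X$ in the DSW and equals $t$ on the plateau.

As $X/t\to0$, the condition $\kappa(1)=0$ forces $c_0\to1$, since otherwise the integral would diverge at $\lambda=i$. Then $\kappa(\eta)\to\eta$. Since also $\kappa\le\eta$, we obtain $\Gamma/(2X)\to1$.

### C. Size of the eigenfunctions

Let $\mathcal T(\lambda)$ be the propagator of the $x$-equation from $L$ to $x$ at fixed $t$. We show that

$$
\ln\|\mathcal T(i\eta)\|\le\gamma(\eta;X)+o(L)\tag{20}
$$

uniformly for $0\le\eta\le1$, with equality for each fixed $\eta\in(0,1)$.

Remove intervals of total length $\beta L$ around the edge and the front. They change $\ln\|\mathcal T\|$ by at most $\beta L$, whatever the potential is there. Cut the rest into windows of length $r$, with propagators $A_n$. We let first $L\to\infty$, then $r\to\infty$, then $\beta\to0$. Constants in this argument may depend on $\beta$.

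Each $A_n$ differs by $o(1)$ from the propagator of the local profile. Floquet theory gives $\|A_n\|\le Cr\,e^{\kappa_nr}$ uniformly in $\eta$. Multiplying these bounds and using Eq. (18) proves Eq. (20).

For the reverse inequality, fix $\eta\in(0,1)$ and let constants depend on it. The plateau contributes only $o(L)$. In the DSW windows $\kappa_n$ is bounded below. With $M_n=e^{\kappa_nr}$, Floquet theory on single and double windows then gives

$$
\|A_n\|,\ \|A_{n+1}\|\le CM_n,\qquad\|A_{n+1}A_n\|\ge M_n^2/C .
$$

We conclude by a version of the avalanche principle [20]. For $A,A',B\in SL_2(\mathbb C)$,

$$
\|A'A\|\,\|AB\|\le\|A'AB\|\,\|A\|+\|A'\|\,\|B\|.
$$

This follows by maximizing, over unit rows $u,w$ and unit columns $y,z$, in the identity

$$
(uA'Ay)(wABz)-(uA'ABz)(wAy)=\det\binom{uA'}{w}\det(y,Bz).
$$

Set $P_n=\|A_n\cdots A_1\|$ and $P_0=1$. If $P_n\ge P_{n-1}$, the inequality gives $P_{n+1}\ge(M_n/C^2-1)P_n$. For large $r$, induction yields $P_{n+1}\ge M_nP_n/(2C^2)$. The total loss in the exponent is $O(L/r)$, so equality holds in Eq. (20).

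Now $|\phi_j(L,t)|\le1$ by Eq. (12). Eqs. (19) and (20) therefore give $\ln G\le\Gamma+o(L)$.

Conversely, $\mathcal T=\Phi(x,t)\Phi(L,t)^{-1}$ and $G(L,t)=1$. The matrix $\mathcal T$ is entire in $\lambda$, and $\|\mathcal T(\bar\lambda)\|=\|\mathcal T(\lambda)\|$. Eq. (14) and the maximum principle give $\|\mathcal T\|\le\Lambda^C\sqrt{G(x,t)}$ in $D$. Evaluating at the maximizing $i\eta$ gives $\ln G\ge\Gamma-o(L)$. This proves (ii).

### D. Parameters of the water tank experiment

Table I converts the parameters published in ref. [11], where $L=1/(2\epsilon)$. For the longest packet we use the same finite-depth coefficient, $0.91$, as for the others.

| Duration (s) | $L$ | $t^*$ | $t$ at 120 m | $e^{-t^*}$ | Observed in ref. [11] |
|---|---|---|---|---|---|
| 30 | 5.3 | 1.9 | 3.0 | 0.16 | dam break flows |
| 45 | 7.9 | 2.8 | 3.0 | 0.06 | dam break flows |
| 60 | 10.5 | 3.7 | 3.0 | 0.02 | dam break flows |
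| 160 | 76.5 | 27 | 22 | $2\times10^{-12}$ | disintegration |

*Table I. Exponential factor of the critical noise level for the packets in Fig. 1 of ref. [11].*

The two observed outcomes correspond to thresholds ten orders of magnitude apart. The comparison is only indicative, because it omits algebraic prefactors and the last run was affected by higher-order terms.

## V. Recovery of the noise-free pattern at long distances

We now prove Eq. (8) without any asymptotic description of $\psi$. By Eq. (7) we may assume $C_0L\le t\le L^2$, with $C_0$ large.

The idea is that a large gain requires $\phi_+$ and $\phi_-$ to be almost parallel over a region of the spectral plane. The alternating signs in Eq. (11) then force the ratio of their lengths to be almost constant along certain lines. At long distances this is incompatible with the factors $e^{\pm i\lambda^2t}$. The shift used below is analogous to the difference equations known for discrete orthogonal polynomials and discrete log-gases [21].

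### A. Shift from one eigenvalue to the next

We regard $\phi_\pm$ as functions of $k$ in the slit plane, where $\operatorname{Re}S'(k)\ge2L$. At distance at least $2/L$ from the slits, the flow of $1/S'$ defines an analytic map $k\mapsto k'$ with

$$
S(k')=S(k)+\pi,\qquad|k'-k|\le\frac{\pi}{2L}.
$$

Consider the matrix

$$
B(k)=\phi_-(k')\phi_+(k)^{\mathsf T}+\phi_+(k')\phi_-(k)^{\mathsf T}.
$$

By Eq. (11), $B$ vanishes whenever $S=j\pi$ with $j\ne0,-1$. In the two exceptional cases $k$ or $k'$ vanishes. Hence $kk'B/\sin S$ is analytic.

Set $\rho=10L/\sqrt t$, and choose $h\in[2/L,4/L]$ with $|\sin S(1-h)|=1$. Consider the part of the disc $|k|<\rho$ at distance more than $h$ from the slits. Since $\lambda^2=k^2-1$, Eq. (10) gives there

$$
\|B\|\le2\exp\big[2L\max(\operatorname{Im}\lambda,\operatorname{Im}\lambda')+Ct\rho/L\big].
$$

The boundary has two parts.

- At distance $h$ from the slits, $\operatorname{Im}\lambda$ and $\operatorname{Im}\lambda'$ are $O(L^{-1/2})$, and $|\sin S|\ge c$. The last bound follows from the choice of $h$ within $c/L$ of the real axis, and from $|\sin S|\ge\sinh(2L|\operatorname{Im}k|)$ elsewhere.
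- On $|k|=\rho$, both imaginary parts are at most $|\operatorname{Im}k|+C/\rho$, and $|\sin S|\ge c\,e^{2L|\operatorname{Im}k|}$.

The quantities $\sqrt L$, $L/\rho$ and $t\rho/L$ are all $O(\sqrt t)$. The maximum principle therefore gives, throughout the domain,

$$
\|kk'B\|\le e^{C\sqrt t}\,|\sin S|.\tag{21}
$$

### B. The regions of large gain are thin

We use the conformal coordinate $z=S/(2L)=k+O(1/L)$, in which the shift is $z\mapsto z+\pi/(2L)$. Let

$$
y=C_1\sqrt{(L/t)\ln(t/L)},
$$

with $C_1\ge1$ fixed below. For $C_0$ large enough, $L^{-1/2}\le y\le1/10$. In the rectangle $|\operatorname{Re}z|\le4$, $y/2\le\operatorname{Im}z\le3y/2$, Eq. (21) gives

$$
\|B\|\le M:=e^{3Ly+C\sqrt t}.
$$

Define $\Pi=|\phi_+||\phi_-|$ and $\theta=\ln(|\phi_-|/|\phi_+|)$, with primes denoting values at $k'$. The reverse triangle inequality, applied to the two terms of $B$, reads

$$
2\sqrt{\Pi\Pi'}\,\Big|\sinh\frac{\theta'-\theta}{2}\Big|\le M .
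$$

So $|\theta'-\theta|\le1$ whenever both $\Pi$ and $\Pi'$ exceed $M$.

On the other hand, $\Pi\ge1$ implies $-2\ln|\phi_+|\le\theta\le2\ln|\phi_-|$. By Eq. (10),

$$
|\theta-2t\operatorname{Im}k^2|\le4L\operatorname{Im}\lambda\le CL .
$$

Along a horizontal line in the rectangle,

$$
\frac{\partial\operatorname{Im}k^2}{\partial\operatorname{Re}z}=2\operatorname{Im}z+O\Big(\frac1{L\sqrt y}\Big)\ge\frac y2 .
$$

If $\Pi>M$ during $n$ consecutive shifts, these bounds give $n\pi ty/(2L)\le n+CL$. Since $ty/L$ is large, $n\le CL^2/(ty)$. Thus every horizontal segment in the rectangle of length

$$
\ell=\frac{CL}{ty}
$$

contains a point where $\Pi\le M$.

### C. Decay of the gain

The function $u=\max\{0,\ln(\Pi/M)\}$ is subharmonic, locally Lipschitz and at most $CL$ in the rectangle. It vanishes somewhere on every horizontal segment of length $\ell$.

Take a disc of radius $4\ell$ in the rectangle, and let $u_{\max}$ be the maximum of $u$ on it. Let $\chi$ equal one on the concentric disc of radius $2\ell$ and fall linearly to zero at radius $4\ell$. Subharmonicity gives

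$$
\int|\nabla(\chi u)|^2\le\int u^2|\nabla\chi|^2\le4\pi u_{\max}^2 .
$$

Poincaré's inequality between zeros on horizontal lines gives

$$
\int(\chi u)^2\le(\ell/\pi)^2\int|\nabla(\chi u)|^2 .
$$

By the mean value inequality on the inner disc, the value of $u$ at the center is at most $u_{\max}/\pi$.

We iterate this $\lfloor y/(8\ell)\rfloor$ times. On the segment $\operatorname{Im}z=y$, $|\operatorname{Re}z|\le3$, we obtain

$$
u\le CL\,e^{-cty^2/L}\le CL^2/t,
$$

provided $C_1$ is large enough. Hence $\ln\Pi\le CLy+C\sqrt t$ on that segment.

Join its ends vertically to the slits in the $k$ plane. On these two short pieces $\operatorname{Im}\lambda\le Cy$, so Eq. (10) gives $\ln\Pi\le CLy$. In the $\lambda$ plane, the resulting arc and the real axis enclose all the eigenvalues, and $\Pi\le1$ on the real axis. The maximum principle gives

$$
\ln|\phi_j|^2=\ln\Pi(i\eta_j)\le CLy+C\sqrt t
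$$

for every $j$. This is Eq. (8).

## VI. Summary and Conclusion

We have determined the noise tolerance of the focusing dam break scenario within the 1D-NLSE. The amplification exponent takes the Benjamin–Feir value on the plateau and is given by Eq. (5) in the DSWs. It is positive throughout a DSW, so the modulation weakens the instability without removing it. At any propagation distance, the exponent is at most twice the distance to the nearest edge.

For $L\ll t\ll L^2$ the gain is no longer exponentially large in $L$, and the noise-free pattern reappears. No dissipation is involved. The noise remains stored as a small change in the spectral data, and it is the sensitivity of the field to these data that rises and then falls.

Several questions remain. We have not optimized the algebraic factors, and we do not claim that the rate in Eq. (8) is sharp. Beyond the second breaking curve the criterion (i) still holds, but we have only upper bounds on $G$. Finally, the proofs use integrability. Whether a partial recovery survives damping and the higher-order terms of the Dysthe equation is a question for further theory and for experiment.

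## Appendix A: Comparison of two solutions

We prove Eq. (2) for smooth compactly supported $v$ and a mollified box. The constants are uniform as the mollification is removed, so Sec. III A gives the general case. For fine enough mollification, Eqs. (13) and (14) hold on the contours below up to a factor two. Indeed, $\Delta e^{2i\lambda L}$ converges uniformly, $\phi_\pm$ converge locally uniformly for $\operatorname{Im}\lambda>0$, and Eq. (10) controls $\phi_\pm$ near the real axis. Tildes refer to the perturbed solution.

**The Riemann–Hilbert problem.** Following Zhou and Bilman and Miller [16], we replace the Jost solutions near the eigenvalues by an entire solution. Let $U$ solve Eqs. (9) with $U(0,0)=I$. It is entire in $\lambda$, has determinant one, and satisfies $U(\bar\lambda)^\dagger=U(\lambda)^{-1}$. Set $\Phi_0=\Phi(0,0)$, $H=\tilde\Phi_0\Phi_0^{-1}$ and

$$
Z=\tilde UU^{-1}\ \text{ in }D,\qquad Z=\tilde\Phi\Phi^{-1}=\tilde UHU^{-1}\ \text{ outside }D,\ \operatorname{Im}\lambda>0 .
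$$

Extend $Z$ by $Z(\bar\lambda)^\dagger=Z(\lambda)^{-1}$. Then $Z\to I$ at infinity and $\tilde\psi-\psi=2i\lim\lambda Z_{12}$.

The jump $J$ of $Z$ is $UHU^{-1}$ on the upper half of $\partial D$, with its reflection on the lower half. On the real half-lines $|\lambda|>d$ it is $UH^\dagger HU^{-1}$.

**The jump on $\partial D$.** For $t=0$ and $\lambda\in\bar D$, propagators inside the box have norm at most $CL$. Outside the box, the propagators of the normalized Jost solutions are contractions. Duhamel's formula gives $|\tilde\phi_\pm-\phi_\pm|(0,0)\le CL^2\|v\|$. With Eq. (13),

$$
|\tilde\Delta/\Delta-1|+\|H-I\|\le\Lambda^C\|v\|.
$$

The same bound for $\tilde\Delta/\Delta-1$ holds on the real half-lines, where $|\tilde\Delta-\Delta|\le\|v\|$. By the maximum principle, $\tilde\Delta$ has no zeros outside $D$ in the upper half-plane, so $Z$ has no poles. Since $U=\Phi\Phi_0^{-1}$, Eq. (14) yields

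$$
\|J-I\|\le\Lambda^CG\|v\|\qquad\text{on }\partial D.\tag{A1}
$$

**The jump on the real half-lines.** Here $U$ is unitary, and

$$
\Phi_0^\dagger\Phi_0=\begin{pmatrix}1+|r|^2&\bar r\\ r&1\end{pmatrix},\qquad r=\beta/\Delta,\quad\beta=\phi_+^\dagger\phi_- .
$$

Thus $\|J-I\|\le\Lambda^C|\tilde r-r|$. Along the potentials $q_s=\psi(\cdot,0)+sv$, $0\le s\le1$,

$$
\partial_s\beta=\int(v\bar\phi_{+1}\phi_{-2}-\bar v\bar\phi_{+2}\phi_{-1})\,dx,\qquad
\partial_s\Delta=\int(v\phi_{-2}\phi_{+2}+\bar v\phi_{-1}\phi_{+1})\,dx,
$$

where the second index denotes the component. One integration by parts in the Volterra equations gives

$$
|\phi_{-2}|,\ |\phi_{+1}|\le\frac{\|q_s\|_{L^\infty}+\|q_s'\|_{L^1}+\|q_s\|_{L^2}^2}{2|\lambda|}\le\frac{CL}{|\lambda|}.
$$

Hence $\beta=O(L/\lambda)$ and $\partial_s\Delta=O(L\|v\|/\lambda)$. The first term of $\partial_s\beta$ is $O(L^2\|v\|/\lambda^2)$.

In the second term write $\bar\phi_{+2}\phi_{-1}=e^{-2i\lambda x}\mu(x)$. Then $\mu=1+O(L^2/\lambda)$ and $\mu'=O(L|q_s|/\lambda)$. Integrating by parts and using Eq. (13), we obtain

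$$
\|J-I\|\le\Lambda^C\left(\frac1{|\lambda|}\Big|\int\bar v'e^{-2i\lambda x}dx\Big|+\frac{\|v\|}{\lambda^2}\right),\qquad|\lambda|\ge d.\tag{A2}
$$

By Plancherel's theorem and the Cauchy–Schwarz inequality, the $L^1$ and $L^\infty$ norms of the right side are at most $\Lambda^C\|v\|$.

**Conclusion.** The contour consists of six straight pieces, so its Cauchy operator has an absolute $L^2$ bound. If $\Lambda^CG\|v\|\le1$ with $C$ large enough, the Neumann series gives $\|Z_--I\|_{L^2}\le C\|J-I\|_{L^2}$. Therefore

$$
\tilde\psi-\psi=-\frac1\pi\int(J-I)_{12}\,d\lambda+O\big(\|J-I\|_{L^2}^2\big).
$$

Eqs. (A1) and (A2) now prove Eq. (2).

The Duhamel series also shows that $J$ differs from its first-order expansion in $v$ by $O(\Lambda^CG\|v\|^2)$ pointwise. By Eq. (A2), the range $|\lambda|>\rho$ contributes at most $\Lambda^C\|v\|\rho^{-1/2}$ to the integral of $J-I$ or of its linear part. Taking $\rho=\|v\|^{-2/3}$ gives

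$$
\tilde\psi-\psi=\mathcal Lv+O\big(\Lambda^CG\|v\|^{4/3}+\Lambda^CG^2\|v\|^2\big),\tag{A3}
$$

where $\mathcal L$ is real-linear with norm at most $\Lambda^CG$.
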